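# Poles of the geometric motivic Poincaré series of quasi-ordinary hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobo Pablos and González Pérez found a rational form, with finitely many candidate poles, for the geometric motivic Poincaré series of an irreducible quasi-ordinary hypersurface. We study which candidates are poles. We give an explicit set that contains the exponents of all poles, and the sharp bound for their orders. The set is optimal for every system of logarithmic jacobian polyhedra. It is exactly the set of pole exponents for almost all characteristic exponents, in every dimension. For surfaces we determine the pole exponents in all cases. Exponents are lost only for the singularities $A_{n-1}$ and for the germs with the characteristic exponent of $z^{k(k+1)}=x^ky$.

## Introduction

An irreducible hypersurface germ $(S,0)\subset(\mathbb C^{d+1},0)$ is *quasi-ordinary* (q.o.) when it has a finite projection to $(\mathbb C^d,0)$ branched only over the coordinate hyperplanes. It is then parametrized by a fractional power series $\zeta$, whose *characteristic exponents* govern its topology [Li, Ga].

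Let $H$ be the set of arcs of $S$ centered at $0$, and let $j_s$ be truncation modulo $t^{s+1}$. The *geometric motivic Poincaré series* is
$$P(T)=\sum_{s\ge0}[j_s(H)]\,T^s\in K_0(\mathrm{Var}_{\mathbb C})[[T]].$$
Denef and Loeser [DL2] proved that such series are rational once $\mathbb L=[\mathbb A^1]$ is inverted. Lejeune-Jalabert and Reguera [LR] computed them for normal toric surfaces, and Cobo Pablos and González Pérez [CG2] treated affine toric varieties. For q.o. hypersurfaces, Rond [R] described the sets $j_s(H)$ and summed the series in special cases. The general result is the following.

**Theorem** ([CG1], Section 5). *The series $P(T)$ is the quotient of an element of $\mathbb Z[\mathbb L,T]$ by a product of factors $1-\mathbb L^aT^b$. The pairs $(a,b)$ are read from the Newton polyhedra of the logarithmic jacobian ideals $\mathcal J_1,\dots,\mathcal J_d$ of $S$, and of those of its coordinate sections.*

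This theorem gives candidate poles only. The paper [CG1] exhibits one surface for which all candidates are poles. For normal toric surfaces the candidates $T=1$ and $T=\mathbb L^{-1}$ cancel ([LR]; [CG2], Remark 4.14).

Every pole has the form $T=\omega\mathbb L^{-\alpha}$, with $\omega$ a root of unity and $\alpha\in\mathbb Q$. We call $\alpha$ its *exponent*, and write $\mathrm{Pol}(S)$ for the set of exponents of poles. Exponents play the role of the real parts of poles of Igusa zeta functions.

We attach an explicit set $\mathcal E$ to the single ideal $\mathcal J_d$, and prove four results.

- One always has $\mathrm{Pol}(S)\subset\mathcal E$. Poles have order at most $\max(1,d-1)$, and this is sharp.
- Every branch can be perturbed, in arbitrarily high order and without changing the Newton polyhedra of the $\mathcal J_k$, so that $\mathrm{Pol}(S)=\mathcal E$. Thus no list depending only on these polyhedra can be smaller than $\mathcal E$.
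- The equality $\mathrm{Pol}(S)=\mathcal E$ holds for a set of characteristic exponents of density one.
- The equality can fail, even for non-normal germs and non-integral exponents. For surfaces we list all the failures.

We do not list the failures in dimension at least three, and we do not determine which roots of unity $\omega$ occur.

The inclusion is analogous to a theorem of Howald, Mustaţă and Yuen on monomial ideals [HMY]. To exclude cancellation we use two tools. One is the expansion of generating functions by flipped cones, due to Varchenko and Lawrence [V, La]. The other is the limit $\mathbb L\to1$, which Denef and Loeser used for the topological zeta function [DL1].

Sections 1 and 2 introduce the combinatorial data and describe the jets. Section 3 states the results. Section 4 proves the upper bounds, and Sections 5 and 6 develop the two tools. Section 7 treats surfaces, and Section 8 gives examples.

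## 1. Quasi-ordinary branches and the fan of $\mathcal J_d$

We use the following characterization ([Li]; [Ga], Proposition 1.3). A series $\zeta\in\mathbb C\{x_1^{1/n},\dots,x_d^{1/n}\}$ with $\zeta(0)=0$ is a q.o. branch if and only if it has exponents $\lambda_1<\dots<\lambda_g$, ordered coordinatewise, such that, with $M_0=\mathbb Z^d$ and $M_j=M_{j-1}+\mathbb Z\lambda_j$:

- $\lambda_j\notin M_{j-1}$ for every $j$;
- every exponent of $\zeta$ lies in $M_g$;
- every exponent of $\zeta$ outside $M_{j-1}$ is $\ge\lambda_j$.

We assume $g\ge1$. Number the variables so that the distinct supports of the $\lambda_j$ are the sets $\{1,\dots,d_a\}$, where $0=d_0<d_1<\dots<d_h=c\le d$. The *$a$-th block* is $B_a=\{d_{a-1}+1,\dots,d_a\}$. The *jump exponent* $\mu_a=(\mu_a^i)$ is the first $\lambda_j$ with support $\{1,\dots,d_a\}$.

Let $M^{(a)}$ be generated by $\mathbb Z^d$ and the $\lambda_j$ supported in $\{1,\dots,d_a\}$. Let $N^{(a)}$ be its dual lattice, and put $r_a=[\mathbb Z^d:N^{(a)}]$ and $N=N^{(h)}$. Membership in $N^{(a)}$ is a condition on the first $d_a$ coordinates, so we also regard $N^{(a)}$ as a sublattice of $\mathbb Z^{d_a}$.

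Exponents are viewed as linear forms. We write $|y|=\sum y_i$, $1_U=\sum_{i\in U}e_i$ and $\mu_a(U)=\mu_a(1_U)$. On $\mathbb R^d_{\ge0}$ put
$$f_0=0,\qquad f_i(y)=y_i-\mu_a(y)\quad(i\in B_a),\qquad \delta_a=\max(f_0,\dots,f_{d_a}),$$
$$\psi_a=\mu_a+\delta_{a-1},\qquad m_a(y)=\max_{i\in B_a}y_i,\qquad \kappa(y)=|y|-\delta_h(y).$$
A form $f_i$ is *active* at $y$ if $f_i(y)=\delta_h(y)$. On $\mathbb R^{d_a}_{\ge0}$ we have $\delta_h=\delta_a$. The definitions and the inequalities $\mu_1\le\dots\le\mu_h$ give
$$\delta_a-\delta_{a-1}=(m_a-\psi_a)_+,\tag{1}$$
$$\psi_a(y)\ge y_j+\sum_{i\in B_a}\mu_a^iy_i\quad\text{if } j\le d_{a-1},\tag{2}$$
$$f_i(y)>f_j(y)\quad\text{if } i\in B_a,\ d_a<j\le c,\ y_i\ge y_j,\ y_i>0.\tag{3}$$

By their definition in [CG1], the Newton polyhedra of the $\mathcal J_k$ depend only on the jump exponents, and $\kappa$ is the support function of $\mathcal J_d$. Its fan defines the normalized Nash modification of $S$ (see the introduction of [CG1]).

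**Definition 1.1.** A nonempty subset $U\subset B_a$ is *small* if $\mu_a(U)<1$. Define $R_a$ inductively as the set of the following vectors $v$, where $U\subset B_a$. Each comes with a number $\xi$.

1. $v=1_U$, with $|U|\ge2$ and $\mu_a(U)\le1$. Here $\xi=-1$.
2. $v=1_U+\frac{1-\mu_a(U)}{\mu_a^j}e_j$, with $U$ small, $j\in B_a\setminus U$ and $\mu_a(U)+\mu_a^j>1$. Here $\xi=1/\mu_a^j$.
3. $v=1_U+\frac{1-\mu_a(U)}{\psi_a(v')}v'$, with $U$ small and $v'\in\{e_1,\dots,e_{d_{a-1}}\}\cup R_1\cup\dots\cup R_{a-1}$. Here $\xi=\kappa(v')/\psi_a(v')$.

In each case the largest coordinate of $v$ is $1$, attained exactly on $U$, and
$$\kappa(v)=|U|+\xi\,(1-\mu_a(U))>1.\tag{4}$$
In cases 2 and 3 we have $\psi_a(v)=1$.

**Lemma 1.2.** *Let $\Sigma^{(a)}$ be the fan of domains of linearity of $\delta_a$ on $\mathbb R^{d_a}_{\ge0}$. Its rays are spanned by $e_1,\dots,e_{d_a}$ and the elements of $R_1\cup\dots\cup R_a$.*

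*Proof.* The fan of $m_a$ on $\mathbb R_{\ge0}^{B_a}$ has rays $1_U$ and two-dimensional cones $\langle1_U,1_{U\cup\{j\}}\rangle$. Take its product with $\Sigma^{(a-1)}$ and cut along $m_a=\psi_a$. By (1), the result refines $\Sigma^{(a)}$.

The function $m_a-\psi_a$ is negative on the rays of $\Sigma^{(a-1)}$, and it is positive at $1_U$ exactly when $U$ is small. So the rays created by the cut are those of cases 2 and 3.

A vector spans a ray of $\Sigma^{(a)}$ if and only if a line is cut out by the vanishing of its zero coordinates and the equality of its active forms. This holds for all the rays just found, except the $1_U$ with $|U|\ge2$ and $\mu_a(U)>1$. $\square$

## 2. Arcs and jets on a quasi-ordinary hypersurface

We regroup the descriptions of $j_s(H)$ given in [R] and [CG1]. In particular, $\delta_h$ and the inequalities below already appear in [R]. We include a proof of the form that we need.

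For $0\le b\le h$ put
$$F_{b,\emptyset}(s)=(\mathbb L-1)^{d_b}\sum_{\nu\in N^{(b)}\cap[1,s]^{d_b}}\mathbb L^{sd_b-\kappa(\nu)},$$
so that $F_{0,\emptyset}=1$. For $\emptyset\ne J\subset B_a$ with $a\le b$, let $k=d_b-|J|+1$ and $\mathrm{pr}_J(\nu)=((\nu_i)_{i\notin J},\mu_a(\nu))\in\mathbb Z^k$. Put
$$F_{b,J}(s)=(\mathbb L-1)^k\sum_y\mathbb L^{sk-|y|},$$
where $y$ runs through the image under $\mathrm{pr}_J$ of
$$\{\nu\in N^{(b)}:\ 1\le\nu_i\le s\ (i\notin J),\ \ \nu_j>s\ (j\in J),\ \ \psi_a(\nu)\le s\}.$$
Finally put $\pi_h(X)=X^{d-c}$ and, for $b<h$,
$$\pi_b(X)=\big(X^{|B_{b+1}|}-(X-1)^{|B_{b+1}|}\big)X^{d-d_{b+1}}.$$

**Proposition 2.1.** $\displaystyle[j_s(H)]=\sum_{b=0}^h\pi_b(\mathbb L^s)\sum_JF_{b,J}(s)$.

*Proof.* An arc is given by series $x_i\in t\mathbb C[[t]]$ and roots $x_i^{1/n}$ such that $z=\zeta(x)$ lies in $\mathbb C[[t]]$. Let $B_{b+1}$ be the first block containing an index with $x_i=0$, with $b=h$ if there is none. The monomials of $\zeta$ with exponent outside $M^{(b)}$ vanish on the arc. Then $z\in\mathbb C[[t]]$ if and only if $(\operatorname{ord}x_i)_{i\le d_b}\in N^{(b)}$. Indeed, a monomial of integral order lies in $\mathbb C[[t]]$, and the first $x^{\lambda_j}$ of non-integral order cannot cancel.

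Now fix the set $I=\{i:\operatorname{ord}x_i\le s\}$ and the orders $\nu=(\nu_i)_{i\in I}$. Both are determined by the jet. Let $B_a$ be the first block not contained in $I$, with $a=h+1$ if there is none. We must have $\nu\in N^{(a-1)}$.

Let $\zeta_I$ be obtained from $\zeta$ by setting $x_j=0$ for $j\notin I$. The terms of $\zeta$ with exponent outside $M^{(a-1)}$ sum to $x^{\mu_a}\epsilon$, with $\epsilon$ a unit. The other terms have integral exponents in the $x_j$ with $j\notin I$. Hence
$$z\equiv\zeta_I+x^{\mu_a}\epsilon\pmod{t^{s+1}},$$
where the last term is absent if $a=h+1$.

For $\lambda\in M'=M^{(a-1)}\cap\mathbb Q^I$ write $x^\lambda=\chi(\lambda)t^{\lambda(\nu)}u^\lambda$, with $\chi\in\operatorname{Hom}(M',\mathbb C^*)$ and $u_i\in1+t\mathbb C[[t]]$. The jet of $x$ amounts to $\chi|_{\mathbb Z^I}$ together with the classes $\bar u_i$ of $u_i$ modulo $t^{s+1-\nu_i}$. Put $s'=s-\delta_{a-1}(\nu)$.

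*Claim. For fixed $\chi$ and $\bar u$, the $s$-jets of $\zeta_I$ fill exactly one class modulo $t^{s'+1}$.*

Changing $u_i$ within its class changes $x^\lambda$ by terms of order at least $\lambda(\nu)+s+1-\nu_i$. This is at least $s+1$ if $\lambda^i\ge1$. If $0<\lambda^i<1$, then $i\in B_{a'}$ with $a'<a$ and $\lambda\ge\mu_{a'}$, so the order is at least $s+1-f_i(\nu)\ge s'+1$.

If $s'<s$, choose $i\le d_{a-1}$ with $f_i(\nu)=\delta_{a-1}(\nu)$. For $0\le l<s-s'$ and $\theta\in\mathbb C$, multiplying $u_i$ by $1+\theta t^{s+1-\nu_i+l}$ changes $\zeta_I$ by a nonzero constant times $\theta t^{s'+1+l}$, plus higher terms. Induction on $l$ proves the claim.

Denote this class by $\bar\zeta(\chi,\bar u)$. If $\chi\ne\chi'$ agree on $\mathbb Z^I$, then $\zeta_I(\chi,u)-\zeta_I(\chi',u)$ has order $\lambda_j(\nu)$, where $j$ is minimal with $\chi(\lambda_j)\ne\chi'(\lambda_j)$. There are two kinds of jets.

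(a) *The term $x^{\mu_a}\epsilon$ is absent or has order $>s'$.* These are the jets with $z\in\bar\zeta(\chi,\bar u)$ for some $\chi$. All of them come from arcs with $x_j=0$ for $j\notin I$. Such a jet depends on $\chi$ exactly through its restriction to $\mathbb Z^I+\sum\mathbb Z\lambda_j$, the sum being over the $\lambda_j\in M'$ with $\lambda_j(\nu)\le s'$. So this set is the image of an injective morphism from a torus times an affine space. In characteristic zero such morphisms preserve classes, so its class is
$$(\mathbb L-1)^{|I|}\,\mathbb L^{s|I|-|\nu|+\delta_{a-1}(\nu)}.$$

(b) *The term $x^{\mu_a}\epsilon$ has order $w\le s'$.* Put $J=B_a\setminus I$. Let $B_{b+1}$ now be the second block not contained in $I$, with $b=h$ if there is none. Then $w=\mu_a(\tilde\nu)$ for some $\tilde\nu\in N^{(b)}$ that agrees with $\nu$ outside $J$ and exceeds $s$ on $J$.

Conversely, such a $\tilde\nu$ gives arcs for every $(\chi,u)$, on setting $x_j=0$ outside $I\cup J$. Multiply one root $x_j^{1/n}$, $j\in J$, by a variable unit. By Hensel's lemma, $x^{\mu_a}\epsilon$ then takes every value of order $w$. So we obtain all jets with $\operatorname{ord}(z-\bar\zeta(\chi,\bar u))=w$ for some $\chi$.

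Since $w>\lambda_j(\nu)$ for all $\lambda_j\in M'$, the jet determines $\chi$ and $w$, and it is not of kind (a). For each $w$ the class is
$$(\mathbb L-1)^{|I|+1}\,\mathbb L^{s|I|-|\nu|+s-w}.$$

Put $b=a-1$ in case (a), and sum over $I$ and $\nu$. Each $i\in I$ with $i>d_b$ contributes a factor $\mathbb L^s-1$. The only constraint on these indices is $B_{b+1}\not\subset I$ when $b<h$. This gives the factor $\pi_b(\mathbb L^s)$. $\square$

The variables $x_{c+1},\dots,x_d$ only replace $T$ by $\mathbb L^{d-c}T$. **In all proofs below we therefore assume $c=d$.**

## 3. Statement of the main results

Define
$$\mathcal E=\{d-c,\dots,d\}\ \cup\ \{\,d-\kappa(v)-l:\ 1\le a\le h,\ v\in R_a,\ l=0,\dots,c-d_a\,\}.$$
It depends only on the jump exponents, and is computed by (4).

**Theorem 3.1.** *For every irreducible q.o. hypersurface germ:*

1. *$\mathrm{Pol}(S)\subset\mathcal E$.*
2. *Every pole has order at most $\max(1,c-1)$. This bound is attained for every $c$.*
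3. *$d\in\mathrm{Pol}(S)$. Also $d-1\in\mathrm{Pol}(S)$, unless $g=1$ and $\lambda_1=(\frac1n,\dots,\frac1n,0,\dots,0)$ for some $n$.*

**Theorem 3.2.** *To any q.o. branch one can add finitely many monomials of arbitrarily high order, so as to obtain a q.o. branch with the same jump exponents and with $\mathrm{Pol}(S)=\mathcal E$.*

Fix $d$, $g$ and integers $1\le c_1\le\dots\le c_g\le d$. Call a tuple of positive integers $(q_j,p_j^1,\dots,p_j^{c_j})_{j\le g}$ *admissible* if the vectors
$$\lambda_j=\frac1{q_j}(p_j^1,\dots,p_j^{c_j},0,\dots,0)$$
are the characteristic exponents of a q.o. branch.

**Theorem 3.3.** *Among the admissible tuples with entries at most $A$, the proportion with $\mathrm{Pol}(S)=\mathcal E$ tends to $1$ as $A\to\infty$.*

Now let $d=2$. We may assume that $\zeta$ is *normalized*, meaning that $\lambda_1$ is not of the form $(p,0)$ with $p<1$ ([Ga], Appendix). If $c=1$, then $\mathcal E=\{1,2\}$. If $c=2$, let $(p,q)=\mu_h$ be the first characteristic exponent with two nonzero coordinates. Then
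$$\mathcal E=\{0,1,2\}\cup\begin{cases}\{1-p-q\}&\text{if }p+q\le1,\\[2pt] \left\{\frac{p+q-1}{p},\frac{p+q-1}{q}\right\}\cap(0,1)&\text{if }p+q>1.\end{cases}$$

**Theorem 3.4.** *For a surface with normalized branch all poles are simple, and $\mathrm{Pol}(S)=\mathcal E$ with exactly two families of exceptions.*

1. *If $g=1$ and $p=q=\frac1n$, then $\mathrm{Pol}(S)=\mathcal E\setminus\{0,1\}$.*
2. *If $g=1$ and $\{p,q\}=\{\frac1{k+1},\frac1{k(k+1)}\}$ for an integer $k\ge2$, then $\mathrm{Pol}(S)=\{0,1,2\}$. The exponent $1-\frac1k$ is lost.*

## 4. Convexity properties and the upper bounds

**Lemma 4.1.** *Let $Q\subset\mathbb R^k$ be a rational polytope, and let $\mathcal X$ be a set of lattice points in the cone over $Q\times\{1\}$. Suppose that for each rational $v\in Q$ there is an integer $m\ge1$ with $\mathcal X+m(v,1)\subset\mathcal X$. Let $\ell$ be a rational linear form with integer values on $\mathcal X$.*

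*Then $\sum_{(y,s)\in\mathcal X}\mathbb L^{\ell(y,s)}T^s$ is rational. Its poles of exponent $\alpha$ have order at most $e+1$, where $e$ is the largest dimension of a face of $Q$ on which $\ell(\cdot,1)\equiv\alpha$, and $e=-1$ if there is no such face.*

*Proof.* Choose a rational point in the relative interior of each face, off the level $\alpha$ whenever possible, and form the barycentric subdivision. Each simplex has at most $e+1$ vertices on that level.

Let $\theta$ be the relatively open cone over a simplex. Choose lattice generators $v_i$ of $\theta$ with $\mathcal X+v_i\subset\mathcal X$. The monomials of $\mathcal X\cap\theta$ span a module over the polynomial ring in the $x^{v_i}$. It is finitely generated, being a submodule of the one spanned by all lattice points of $\bar\theta$. So its multigraded Hilbert series has denominator $\prod(1-x^{v_i})$. Specialize and sum over $\theta$. $\square$

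Fix $b$ and work in $\mathbb R^{d_b}_{\ge0}$. Put $Q_0=\{y\in[0,1]^{d_b}:\delta_b(y)=0\}$. For $i\in B_a$ with $a\le b$, put
$$Q_i=\{y\ge0:\ \delta_b(y)=f_i(y),\ \ \psi_a(y)\le1,\ \ y_j\le1\ (j\ne i)\}.$$
If $f_i$ is active, then $\psi_a\le y_i$. Hence $Q_i\cap\{y_i\le1\}$ is the part of the cube where $f_i$ is active. If $y_i>1$ and the last two conditions hold, then $f_i$ is the only active form, by (1) and (3). It follows that
$$F_{b,\emptyset}(s)+\sum_iF_{b,\{i\}}(s)=(\mathbb L-1)^{d_b}\sum_{\nu}\mathbb L^{sd_b-\kappa(\nu)},\tag{5}$$
where $\nu$ runs through the points of $N^{(b)}\cap s\bigcup Q_i$ with positive coordinates.

For $\emptyset\ne J\subset B_a$ put
$$Q_J=\{(y,w):\ y\in[0,1]^{\{1,\dots,d_b\}\setminus J},\ \ \mu_a(y+1_J)\le w\le1-\delta_{a-1}(y)\}.$$
Let
$$K_b=\{0,\dots,d_b\}\cup\{\kappa(v)+l:\ a\le b,\ v\in R_a,\ l=0,\dots,d_b-d_a\},$$
so that $\mathcal E=d-K_h$.

**Lemma 4.2.**

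1. *At every vertex of every $Q_i$, the value of $\kappa$ lies in $K_b$.*
2. *At every vertex of $Q_J$ with $|J|\ge2$, the value of $|y|+w+|J|-1$ lies in $K_b$.*
3. *Every nonzero element of $K_b$ is the value of $\kappa$ at a vertex of a full-dimensional $Q_i$.*

*Proof.* First let $y\ne0$ be a vertex of $Q_i\cap[0,1]^{d_b}$. Let $B_a$ be the first block on which some coordinate equals $1$, and put $U=\{j\in B_a:y_j=1\}$. By (3), no $f_j$ with $j>d_a$ is active. So $y=v+1_{U'}$, with $v\in\mathbb R^{d_a}$ and $U'\subset\{d_a+1,\dots,d_b\}$, and $\kappa(y)=\kappa(v)+|U'|$.

If $\psi_a(v)>1$, no $f_j$ with $j\in B_a$ is active. The first $d_{a-1}$ coordinates can then be rescaled, so they vanish. Thus $v=1_U$ and $\kappa(v)=|U|$.

If $\psi_a(v)\le1$, all $f_j$ with $j\in U$ are active. So the coordinates indexed by $U$ coincide on the smallest cone of $\Sigma^{(a)}$ containing $v$, and that cone must be a ray. By Lemma 1.2, either $v\in R_a$ or $v=e_j$.

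Hence $\kappa(y)\in K_b$, except possibly when $v=e_j$ with $\mu_a^j<1$. In that case $f_j$ is the only active form and $\psi_a(y)<1$. So $i=j$, and $y_j$ can move both ways within $Q_j$. Then $y$ is not a vertex of $Q_i$.

Next let $y$ be a vertex of $Q_i$ with $y_i>1$, where $i\in B_a$. Then $\psi_a(y)=1$. The first $d_{a-1}$ coordinates are $<1$ by (2). They vanish, since otherwise one could rescale them and adjust $y_i$. Likewise every other $y_j$ with $j\ne i$ is $0$ or $1$. So $\kappa(y)=1+\sum_{j\ne i}y_j\in K_b$. This proves 1.

At a vertex of $Q_J$ with $w>\mu_a(y+1_J)$, the same rescaling shows that $w=1$ and that all $y_j$ are $0$ or $1$. If $w=\mu_a(y+1_J)$, then $y+1_J$ is a vertex of $Q_i\cap[0,1]^{d_b}$ for $i\in J$, and the value in question is $\kappa(y+1_J)$. Here $U\supset J$, so the exceptional case above does not arise. This proves 2.

For 3, let $y=v+1_{U'}$ with $v\in R_a$, and choose a full-dimensional $Q_i$ containing $y$. On a segment of $Q_i$ with midpoint $y$, the coordinates after $d_a$ are constant and the first part stays on $\mathbb Rv$. Its scale is fixed by $y_j\le1$ for some $j\in U\setminus\{i\}$, or by $\psi_a\le1$ if $U=\{i\}$. So $y$ is a vertex.

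Finally take any nonempty $U\subset\{1,\dots,d_b\}$, with least element $j\in B_a$. Let $y=1_U+\theta e_j$, where $\theta\ge0$ is minimal with $\mu_a(y)\ge1$. Then $\kappa(y)=|U|$. The point $y$ lies in a full-dimensional $Q_i$, with $i=j$ if $\theta>0$. If $i\in U$, the inequality on $\psi$ defining $Q_i$ is an equality at $y$. So $y$ is a vertex in all cases. $\square$

*Proof of the upper bounds in Theorem 3.1.* Split the sum (5) according to the least active index $i$. Lemma 4.1 applies to each part, with $Q=Q_i$.

It also applies to $F_{b,J}$ with $Q=Q_J$. Indeed, a rational point of $Q_J$ is $\mathrm{pr}_J(v)$ for a rational $v$ with $v_j\ge1$ on $J$. Adding a suitable multiple of $(v,1)$ to $(\nu,s)$ preserves the defining conditions, because $\psi_a$ is subadditive.

By Lemma 4.2, the poles of these series have exponents in $d_b-K_b$. The factor $\pi_b$ shifts exponents by integers between $0$ and $d-d_b$. Hence $\mathrm{Pol}(S)\subset\mathcal E$.

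The exponent function is non-constant on each ambient space of positive dimension. So for the bound on orders it remains to exclude, when $b=h$ and $d\ge2$, a face of $Q_i$ of dimension $d-1$ on which $\kappa$ is constant.

Such a face does not contain $0$. So it is a facet given by $y_j=1$, or by $\mu_a+f_j=1$ with $i\in B_a$ and $j\le d_{a-1}$, and $\kappa=|y|-f_i$ is proportional to this linear form. The first case is impossible because all coefficients of $\kappa$ are positive. In the second, the coefficient of $y_i$ forces $|y|-y_i=f_j$. This is impossible because all coefficients of $f_j$ are $<1$. $\square$

Part 3 is proved in Section 6, and sharpness in Example 8.1.

## 5. Optimality of the set $\mathcal E$

We use a standard fact. Let $\tau$ be a full-dimensional strictly convex polyhedral cone. Its Laplace transform $\mathcal L_\tau(\eta)=\int_\tau e^{-\eta(y)}dy$ is a rational function with a simple pole along $\eta(v)=0$ for each edge $\mathbb R_{\ge0}v$ of $\tau$. Indeed, triangulation gives at most simple poles, and the integral tends to $+\infty$ at each facet of the dual cone.

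Take $b=h$ and put $\phi(y)=\min\{s\ge0:y\in s\bigcup Q_i\}$. For a sublattice $N'\subset N$ of finite index, put
$$V_{N'}=\sum_{\nu\in N',\ \nu>0}\mathbb L^{d\phi(\nu)-\kappa(\nu)}T^{\phi(\nu)}.$$
The generating series of (5) is $(\mathbb L-1)^dV_N/(1-\mathbb L^dT)$.

**Proposition 5.1.** *There is $N'\subset N$ such that every $\alpha\in\mathcal E\setminus\{d\}$ is the exponent of a pole of $V_{N'}$.*

*Proof.* Consider the facets of the full-dimensional $Q_i$ that do not contain $0$. The cones $\tau$ over these facets cover the orthant. On each $\tau$, the map $\Phi=(\phi,\kappa)$ agrees with a linear map $\Phi_\tau$.

Distinct cones give non-proportional maps. Indeed, $\kappa$ is the minimum of the distinct forms $|y|-f_i$, which have positive coefficients. So proportionality forces the same $i$ and the ratio $1$, hence the same facet.

Refine these cones to a rational simplicial fan, and fix $\alpha$. Put $\ell_\pm=\kappa-(d-\alpha\pm\varepsilon)\phi$. Choose $\varepsilon>0$ so small that $\ell_+$ and $\ell_-$ have the same nonzero sign on each ray where $\kappa\ne(d-\alpha)\phi$.

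For a relatively open cone $\theta=\sum\mathbb R_{>0}v_i$ of the fan, define $\theta^\pm$ by replacing $\mathbb R_{>0}v_i$ with $\mathbb R_{\le0}v_i$ whenever $\ell_\pm(v_i)<0$. Give $\theta^\pm$ the sign $(-1)^{\text{number of replacements}}$.

Expand the rational function $V_{N'}$ in monomials of increasing $\ell_\pm$. The expansion $V^\pm$ is the signed sum over the points of $N'\cap\theta^\pm$, for $\theta$ in the open orthant. Each point is evaluated by $\Phi_\tau$, for a chosen $\tau\supset\theta$.

If $V_{N'}$ has no pole of exponent $\alpha$, then the denominators of exponent $\alpha$ cancel, and $V^+=V^-$. So it suffices to arrange that $V^+\ne V^-$.

By Lemma 4.2(3), some $\tau$ has an edge $v$ with $\kappa(v)=(d-\alpha)\phi(v)$. Let $\varphi^\pm$ be the signed sum of the indicator functions of the $\theta^\pm$, over the full-dimensional $\theta\subset\tau$. The Laplace integral of $\varphi^\pm$ converges absolutely to $\mathcal L_\tau$ near the linear form $\ell_\pm|_\tau$.

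Suppose that $\varphi^+=\varphi^-$ almost everywhere. By Hölder's inequality, $\mathcal L_\tau$ would be analytic on a convex open set containing both forms. That set meets the hyperplane $\eta(v)=0$, a contradiction. So $\varphi^+-\varphi^-$ is a nonzero constant on some open cone $O$.

Take a lattice $\Lambda\subset\mathbb R^d$ with a basis whose $d^2$ entries are linearly independent over $\mathbb Q$, and a nonzero point $\nu_0\in\Lambda\cap O$. This point lies in no rational hyperplane. Suppose that $\Phi_{\tau'}(\nu)=\Phi_\tau(\nu_0)$ with $\nu\in\Lambda$. Linear independence gives first $\nu=k\nu_0$ with $k\in\mathbb Q$, and then $k\Phi_{\tau'}=\Phi_\tau$. Hence $\tau'=\tau$ and $\nu=\nu_0$.

The solutions $\nu$ of this equation in the flipped cones lie in a bounded set, uniformly for small changes of $\nu_0$. So uniqueness among those solutions persists under small changes of the basis. Choose a rational basis close enough for all $\alpha$ at once, and rescale it into $N$. For the resulting lattice $N'$, the monomial attached to $\Phi_\tau(\nu_0)$ has coefficient $\varphi^\pm(\nu_0)$ in $V^\pm$. Thus $V^+\ne V^-$. $\square$

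*Proof of Theorem 3.2.* Take $N'$ as above and an integer $m$. Choose $\lambda_{g+1}<\lambda_{g+2}<\cdots$, larger than $\lambda_g$ and as large as desired, which together with $M_g$ generate the dual of $mN'$. Choose each outside the lattice generated by $\mathbb Z^d$ and its predecessors. Adding these monomials to $\zeta$ gives a q.o. branch with the same $\mu_a$, the same $N^{(b)}$ for $b<h$, and $N^{(h)}=mN'$.

The inequalities defining $F_{h,J}$ hold for $(m\nu,s)$ if and only if they hold for $(\nu,\lfloor s/m\rfloor)$. Group the terms by the power $k$ of $\mathbb L-1$, and sum over $s$ modulo $m$. This gives
$$P(T)=P_0(T)+\sum_{k=1}^d\frac{(\mathbb L-1)^k}{1-\mathbb L^kT}\,V_k(\mathbb L^m,T^m).$$
Here $P_0$ collects the terms with $b<h$. The rational functions $P_0$ and $V_k$ do not depend on $m$, and $V_d=V_{N'}$.

Let $\omega\mathbb L^{-\alpha}$ be a pole of $V_d$, and let $e\ge1$ be the largest pole order of the $V_k$ at that point. At each of the $m$ solutions of $T^m=\omega\mathbb L^{-m\alpha}$, the leading coefficient of the sum, relative to $(T^m-\omega\mathbb L^{-m\alpha})^{-e}$, is
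$$\sum_k\frac{a_k}{1-\mathbb L^kT}.$$
The $a_k$ are not all zero and do not depend on the solution. This expression is defined and nonzero for all but at most $d$ values of $T$. Since $P_0$ has finitely many poles, one of the solutions is a pole of $P$ when $m$ is large. The exponent $d$ is covered by Theorem 3.1(3). $\square$

## 6. The limit $\mathbb L\to1$ and general characteristic exponents

For $u>0$ let $C(u)$ be the limit, as $\varepsilon\to0^+$, of the polynomial $[j_{\lfloor u/\varepsilon\rfloor}(H)]$ evaluated at $\mathbb L=e^\varepsilon$. Put $X=e^u$.

Let $r_{b,J}=[\mathbb Z^k:\mathrm{pr}_J(N^{(b)})]$ and $r_{b,\emptyset}=r_b$. Then $r_{b,\{i\}}=r_b\mu_a^i$ for $i\in B_a$. For $U\subset B_a$ put $\gamma_i=1-\xi\mu_a^i$ and $\gamma(U)=\sum_{i\in U}\gamma_i$, and define
$$\Gamma_U=\frac{\gamma(U)}{\gamma(U)+\xi}-\sum_{i\in U}\frac{\gamma_i}{\mu_a^i},\qquad \Gamma_{b,U}=\frac{\Gamma_U}{r_b}+\sum_{J\subset U,\ |J|\ge2}\frac{\prod_{j\in J}(-\gamma_j)}{r_{b,J}}.$$
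In particular,
$$\Gamma_{\{i\}}=-\frac{(1-\mu_a^i)\,\gamma_i\,(1+\xi)}{\mu_a^i\,\big(1+\xi(1-\mu_a^i)\big)}.\tag{6}$$
Also put
$$Z_a(\xi)=\int_{\mathbb R_{\ge0}^{d_{a-1}}}e^{-\kappa+\xi\psi_a},\qquad \rho_a=\int_{\mathbb R^{d_a}_{\ge0}}e^{-\kappa}.$$
Thus $Z_1=\rho_0=1$ and $Z_a(0)=\rho_{a-1}\le\rho_a$. Triangulating $\Sigma^{(a-1)}$ shows that $Z_a$ is rational and bounded at infinity. Its poles are among the positive numbers $\xi_{v'}=\kappa(v')/\psi_a(v')$, for the rays $v'$ of that fan.

**Proposition 6.1.** *The limit exists, and*
$$C=\sum_{b=0}^h\pi_b(X)\Big(\frac{(X-1)^{d_b}}{r_b}+\sum_{a=1}^b(X-1)^{d_b-d_a}\,\Theta_{a,b}\Big),$$
$$\Theta_{a,b}=\sum_{U\subset B_a\ \mathrm{small}}(-1)^{|U|+1}\sum_\xi\operatorname{Res}\frac{Z_a(\xi)\,\Gamma_{b,U}(\xi)}{\xi(\xi+1)\prod_{i\in B_a}\gamma_i}\,X^{d_a-|U|-\xi(1-\mu_a(U))}.$$
*The leading term of $\Theta_{a,b}$ is $(\rho_a-\rho_{a-1})X^{d_a}/r_b$, in the sense that all other exponents are smaller than $d_a$.*

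*Proof.* The $F_{b,J}$ are Riemann sums. For $J\ne\emptyset$, every point of $\mathrm{pr}_J(N^{(b)})\cap sQ_J$ far from the boundary occurs, because its fibre in $\{\nu_j>s,\ j\in J\}$ is a large simplex (or a lattice point, if $|J|=1$). So $F_{b,J}$ tends to
$$\frac{u^k}{r_{b,J}}\int_{Q_J}X^{k-|y|-w}.$$
Integrate in $w$. In the limit of $F_{b,\emptyset}$, write $X^{\delta_b}=1+\sum_{a\le b}(X^{\delta_a}-X^{\delta_{a-1}})$ and use (1). We obtain the first formula, with
$$\Theta_{a,b}=X^{d_a}\sum_{J\subset B_a}\frac{u^{d_a-|J|}}{r_{b,J}}\int_{y\in[0,1]^{d_a},\ y_J=1}X^{\delta_{a-1}-|y|}\big(X^{(m_a-\psi_a)_+}-1\big).$$
Letting $u\to\infty$ gives the leading term.

By (2), the first $d_{a-1}$ variables may be integrated over the whole orthant. Insert
$$X^{x_+}-1=\frac1{2\pi i}\int_{\operatorname{Re}\xi=-R}\frac{X^{-\xi x}}{\xi(\xi+1)}\,d\xi,\qquad R\gg0.$$
Those variables then contribute $Z_a(\xi)$. The variables of $B_a$ contribute $\prod\gamma_i^{-1}$ times
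$$\int_0^1X^{-\xi m}\,d\prod_i(1-X^{-\gamma_im})=\sum_{U\ne\emptyset}(-1)^{|U|}\frac{\gamma(U)}{\gamma(U)+\xi}\big(X^{-\gamma(U)-\xi}-1\big)\quad\text{if }J=\emptyset,$$
$$\prod_{j\in J}(-\gamma_j)\sum_{U\supset J}(-1)^{|U|}X^{-\gamma(U)-\xi}\quad\text{if }J\ne\emptyset.$$
We have $\gamma(U)+\xi=|U|+\xi(1-\mu_a(U))$, and the rational factor of each term of the integrand is $O(|\xi|^{-2})$. For the terms without an exponential, and for those with $U$ not small, close the contour to the left and get $0$. For the others close it to the right. $\square$

So $C=\sum_\alpha C_\alpha(u)X^\alpha$, with polynomials $C_\alpha$.

**Lemma 6.2.** *If $C_\alpha\ne0$, then $P$ has a pole of exponent $\alpha$ and order greater than $\deg C_\alpha$.*

*Proof.* Let $e_\alpha\ge0$ be the largest order of a pole of exponent $\alpha$. For suitable $m$, the product $P\prod(1-\mathbb L^{m\alpha}T^m)^{e_\alpha}$ is a polynomial in $T$. So, on compact subsets of $(0,\infty)$ and for small $\varepsilon$, the step functions approximating $C$ are annihilated by the product of the $e_\alpha$-th powers of the operators
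$$F(u)\mapsto\frac{F(u+m\varepsilon)-e^{m\varepsilon\alpha}F(u)}{m\varepsilon}.$$
These step functions are locally uniformly bounded, so they converge to $C$ as distributions. Hence $\prod(d/du-\alpha)^{e_\alpha}C=0$. $\square$

*Proof of Theorem 3.1(3).* Proposition 6.1 and (6) give $C_d=\rho_h/r_h>0$ and
$$C_{d-1}=\sum_{a=1}^h\rho_{a-1}\sum_{i\in B_a}\Big(\frac1{r_{a-1}}-\frac1{r_h\min(1,\mu_a^i)}\Big).$$
Both $r_h$ and $r_h\mu_a^i=r_{h,\{i\}}$ are multiples of $r_{a-1}$, so every term is $\ge0$. If the sum vanishes, then $r_h\lambda_1^i=1$ for all $i\in B_1$. Then $[M_1:M_0]=r_h$, and $g=1$. $\square$

Let $C^{\mathrm{top}}$ be the term $b=h$ of Proposition 6.1, with $1/r_h$ replaced by $1$ and $\Gamma_{h,U}$ by $\Gamma_U$. Like $\mathcal E$, it makes sense for real $\mu_1\le\dots\le\mu_h$ with the given supports.

**Lemma 6.3.** *If the nonzero $\mu_a^i$ are algebraically independent over $\mathbb Q$, then $C^{\mathrm{top}}_\alpha$ is a nonzero constant for every $\alpha\in\mathcal E$.*

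*Proof.* Fix $a$. Let $K$ be the field generated by the coordinates of $\mu_1,\dots,\mu_{a-1}$, and let $K'=K(\mu_a^j:j\le d_{a-1})$. The $\xi_{v'}$ lie in $K'$. They are distinct, since $1/\xi_{v'}-\mu_a(v')/\kappa(v')\in K$.

Each $\xi_{v'}$ is a simple pole of $Z_a\in K'(\xi)$. To see this, let $\Delta=\{(y,r):y\ge0,\ r\ge\delta_{a-1}(y)\}$. Then
$$Z_a(\xi)=-(1+\xi)\,\mathcal L_\Delta(\eta_\xi),\qquad \eta_\xi(y,r)=|y|-r-\xi(\mu_a(y)+r).$$
The vector $(v',\delta_{a-1}(v'))$ spans an edge of $\Delta$. The rational point $\eta_0$ is not on the corresponding polar hyperplane, and the direction of the line $\xi\mapsto\eta_\xi$ is generic over $K$. So the line meets that hyperplane transversally, at a point generic over $K$.

The $\mu_a^i$ with $i\in B_a$ are algebraically independent over $K'$. So $Z_a(1/\mu_a^j)$ is finite and nonzero for $j\in B_a$. Also $\Gamma_U(\xi)\ne0$ when $\xi=\xi_{v'}$, or when $\xi=1/\mu_a^j$ with $j\notin U$: as a function of $\mu_a^i$, for $i\in U$, it has a pole at $0$. Finally $Z_a(-1)>0$, and $\Gamma_U(-1)<0$ if $|U|\ge2$. Thus each $v\in R_a$ gives a simple pole with nonzero residue.

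Consider the numbers $\xi(1-\mu_a(U))$, with $\xi$ among $-1$, the $1/\mu_a^j$ and the $\xi_{v'}$. They are non-constant functions of the $\mu_a^i$, $i\in B_a$. So they lie outside $K'$, which contains $\mathbb Z$ and the corresponding numbers for earlier blocks.

They are also distinct modulo $\mathbb Z$, except for the pairs $(U,1/\mu_a^j)$ and $(U\cup\{j\},1/\mu_a^j)$. In case 2 of Definition 1.1 the set $U\cup\{j\}$ is not small, so the second pair does not occur. By (4), the coefficient of $X^{d-\kappa(v)-l}$ is therefore $\pm\binom{d-d_a}{l}$ times a single nonzero residue.

The part of $C^{\mathrm{top}}$ with integral exponents is
$$(X-1)^d+\sum_a(X-1)^{d-d_a}\Big((\rho_a-\rho_{a-1})X^{d_a}+\rho_{a-1}\sum_{U\ \mathrm{small}}(-1)^{|U|}\Big(\sum_{i\in U}\frac1{\mu_a^i}-1\Big)X^{d_a-|U|}\Big).$$
Every nonzero contribution to $X^{d-k}$ has sign $(-1)^k$, and that of $(X-1)^d$ is nonzero. $\square$

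*Proof of Theorem 3.3.* We use the Ekedahl–Poonen sieve ([P], Lemma 5.1). For two coprime integer polynomials, the upper density of the points where their values share a prime factor $\ge D$ tends to $0$ as $D\to\infty$. For a fixed prime, the density of the points where a high power divides a nonzero polynomial also tends to $0$. So if finitely many integer polynomials have no non-constant common factor, the gcd of their values is bounded outside a set of arbitrarily small upper density. Call such a gcd *essentially bounded*.

The dual of $M_{g'}$ is isomorphic to the kernel of the integer matrix
$$(\nu,w)\mapsto(q_jw_j-p_j(\nu))_{j\le g'}.$$
Suppose that a coordinate projection of this kernel has finite index. That index is $D'/D$, where $D$ is the gcd of all maximal minors, and $D'$ is the gcd of those formed with the forgotten columns.

The minors $\prod q_j$ and $p_k^1\prod_{j\ne k}q_j$ show that $D$ is essentially bounded. Forgetting $w$ gives $[M_{g'}:M_0]=q_1\cdots q_{g'}/D$. Hence almost all tuples with $\lambda_1<\dots<\lambda_g$ are admissible, and admissible tuples have positive density.

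Next let $J\subset B_a$ with $|J|\ge2$, and write $\mu_a=\lambda_e$. To compute $r_{b,J}$ we forget $\nu_J$ and the $w_j$ with $j\ne e$. All the corresponding minors are divisible by $q_1\cdots q_{e-1}$. The quotients include
$$p_e^i\prod_{j>e}q_j,\qquad(p_e^ip_k^{i'}-p_e^{i'}p_k^i)\prod_{j>e,\ j\ne k}q_j\qquad(i,i'\in J,\ k>e),$$
so their gcd is essentially bounded.

It therefore suffices to show that, for fixed values of all these gcds, the tuples with $\mathrm{Pol}(S)\ne\mathcal E$ have density zero. Use the $\lambda_j^i$ and the $q_j$ as independent real coordinates. By Proposition 6.1,
$$C_\alpha(0)=\frac{D\,C^{\mathrm{top}}_\alpha(0)}{q_1\cdots q_g}+(\text{terms independent of }q_g).$$
The set where $C_\alpha(0)=0$ for some $\alpha\in\mathcal E$ is semialgebraic, because the rays and the $Z_a$ depend piecewise rationally on the $\mu_a^i$. It has measure zero, by Lemma 6.3 and Fubini's theorem. So it lies in an algebraic hypersurface, also in the coordinates $(p,q)$, and its integer points have density zero. Lemma 6.2 and Theorem 3.1(1) finish the proof. $\square$

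## 7. The poles of a quasi-ordinary surface

*Proof of Theorem 3.4.* Theorem 3.1 shows that the poles are simple and settles the case $c=1$. For $c=2$ it gives $2\in\mathrm{Pol}(S)$, and $1\in\mathrm{Pol}(S)$ outside family 1.

Put $n=r_h$ and $r=r_{h-1}<n$. If $h=2$, then $p>1$ and $Z_2=1/(1-p\xi)$. For both values of $h$, Proposition 6.1 gives
$$C=X+\frac{X-1}{r}+\frac{(X-1)^2}{n}+\sum_{U\ \mathrm{small}}\Theta_U.$$
If $q<1$, then by (6)
$$\Theta_{\{2\}}=\frac{1-q}{nq}\Big(\frac{1-q}{1-q+p}X^2-X+\frac{p}{1-q+p}X^{(p+q-1)/p}\Big).$$
If $p<1$, the symmetric formula gives $\Theta_{\{1\}}$.

If $p+q<1$, let $r'=r_{1,\{1,2\}}$ be the positive generator of $\mu_1(N)$. It divides the integers $np$ and $nq$. Up to terms in $X^2$ and terms of negative exponent,
$$\Theta_{\{1,2\}}=\Big(\frac1{np}+\frac1{nq}-\frac1n-\frac1{r'}\Big)+\Big(\frac1{r'}-\frac{p+q}{npq(1+p+q)}\Big)X^{1-p-q}.$$

*The exponent $0$.* We find
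$$C_0=\begin{cases}\frac1n-\frac1r&\text{if }p+q>1,\\[2pt] \frac1{2np}+\frac1{2nq}-1&\text{if }p+q=1,\\[2pt] \big(\frac1{np}-1\big)+\big(\frac1{nq}-\frac1{r'}\big)&\text{if }p+q<1.\end{cases}$$
This is negative unless $np=nq=1$, which is family 1.

*Non-integral exponents.* If $p+q>1$, their coefficients are positive. Let $p+q<1$, say with $p\ge q$, and write $np=kr'$ and $nq=k'r'$. Then $C_{1-p-q}=0$ if and only if
$$\frac1k+\frac1{k'}=1+p+q.$$
The right side lies in $(1,2)$, so this forces $k'=1$ and $k\ge2$, and then
$$p=\frac1{k+1},\qquad q=\frac1{k(k+1)},\qquad n=r'k(k+1).\tag{7}$$

By Lemma 6.2, only family 1 and case (7) remain. In both, $p+q\le1$. With $w=\mu_1(\nu)$ and $m=\min(\nu_1,\nu_2)$, we have $\kappa=w+m$ and $\phi=\max(w,m)$.

*Family 1.* Here $\nu_1+\nu_2=nw$. A pair $(m,w)$ comes from two vectors $\nu$ if $2m<nw$, and from one if $2m=nw$. The term $F_{1,\{1,2\}}$ runs over $(2s+2)/n\le w\le s$. Summing over $w$ in Proposition 2.1 gives
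$$[j_s(H)]=\mathbb L^{s+1-\lceil(2s+2)/n\rceil}+(\mathbb L-1)\sum_{m=1}^s\mathbb L^{2s-m}\big(\mathbb L^{1-\lceil2m/n\rceil}+\mathbb L^{-\lfloor2m/n\rfloor}\big).$$
Only the exponents $2$ and $1-2/n$ can occur. For $n=2$ the expression equals $\mathbb L^{2s}$. So $0$ and $1$ are lost, in agreement with [LR].

*Case (7).* Comparing indices gives $N=\{\nu\in\mathbb Z^2:\mu_1(\nu)\in r'\mathbb Z\}$. Moreover $g=1$ if and only if $r'=1$.

For $w\in r'\mathbb Z_{>0}$, the vectors with $\mu_1(\nu)=w$ are $(kw-j,\,kw+kj)$, $j\in\mathbb Z$. So $m$ runs through $1,2,\dots,kw$, and once more through $k,2k,\dots,k(w-1)$. The term $F_{1,\{1,2\}}$ runs over $w\le s<kw$.

Put $Y=\mathbb L^{k-1}T^k$, and work modulo rational functions whose poles have exponents in $\{0,1,2\}$. The terms with $m\le w$ can be dropped. A term with $m>w$ contributes $\mathbb L^{-w}(\mathbb LT)^m$ to $V_N$. In each geometric sum over $m$ or $s$, only the upper endpoint survives. Therefore
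$$P\equiv\frac{Y^{r'}}{1-Y^{r'}}\left[\frac{(\mathbb L-1)^2}{1-\mathbb L^2T}\Big(\frac{\mathbb LT}{\mathbb LT-1}+\frac1{\mathbb LY-1}\Big)+\frac{\mathbb L-1}{\mathbb LT-1}\right].$$
The bracket vanishes identically if $1/(\mathbb LY-1)$ is replaced by $1/(\mathbb L-1)$. Hence
$$P\equiv\frac{1-Y}{1-Y^{r'}}\cdot\frac{\mathbb L(\mathbb L-1)\,Y^{r'}}{(1-\mathbb L^2T)(\mathbb LY-1)}.$$
This has a pole of exponent $1-1/k$ if and only if $r'>1$. $\square$

## 8. Examples

**Example 8.1.** Let $S$ be $z^2=x_1x_2^2\cdots x_d^2$ with $d\ge2$, so that $\lambda_1=(\frac12,1,\dots,1)$. The only small set is $\{1\}$. By (6), the function whose residues give $\Theta_{1,1}$ is
$$-\frac{X^{d-1-\xi/2}}{\xi(2+\xi)(1-\xi)^{d-1}}.$$
So $C_{d-3/2}$ has degree $d-2$. By Lemma 6.2, $P$ has a pole of order $d-1$. This completes the proof of Theorem 3.1.

**Example 8.2.** Suppose that there are no small sets. Then every $R_a$ is empty, and
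$$C=X^d-\sum_{b=1}^h\Big(\frac1{r_{b-1}}-\frac1{r_b}\Big)(X-1)^{d_b}X^{d-d_b}.$$
For $1\le k\le c$, all nonzero contributions to $X^{d-k}$ have the same sign. Hence $\mathrm{Pol}(S)=\mathcal E=\{d-c,\dots,d\}$ for every such germ.

**Example 8.3.** The branches $x^{1/3}y^{1/6}$ and $x^{1/3}y^{1/6}+x^{7/6}y^{13/12}$ have the same jump exponent, and $\mathcal E=\{0,\frac12,1,2\}$ for both. The first parametrizes $z^6=x^2y$. By Theorem 3.4, its pole exponents are $0,1,2$, while the second has all four. So $\mathrm{Pol}(S)$ is not determined by the Newton polyhedra of the logarithmic jacobian ideals alone.
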